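# Core scattering and the delocalization border in microwave ionization of alkali Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Microwave ionization of alkali Rydberg atoms in a static electric field is studied analytically. The diffusion rate, the photonic localization length and the delocalization border are expressed through the quantum defects, with no fitted parameters. The atom is reduced to a photonic chain. For this chain with random phases we prove exponential suppression of the ionization flux, allowing for a localization length that varies with energy. For a uniform chain with a fixed number of channels we also prove Ohm's law almost up to that length. The scaled border decreases as $n_0^{-1/2}$ instead of the predicted $n_0^{-1}$, so the chaotic enhancement produced by the core saturates at high levels.

## I. Introduction

Since the experiment of Bayfield and Koch [1], Rydberg atoms in a microwave field have been a testing ground for quantum chaos. The electron diffuses in energy at a rate $D=\langle(\Delta E)^2\rangle/\Delta t$ until interference stops it. The standard estimate of the localization length, in photons, is [2,3]

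$$\ell=2\pi D\rho/\omega^2 ,\tag{1}$$

where $\rho$ is the density of coupled states. We use atomic units and the scaled field and frequency $\epsilon_0=\epsilon n_0^4$, $\omega_0=\omega n_0^3$, with $n_0$ the initial level. Ionization sets in when $\ell$ reaches $N_I=n_0/2\omega_0$. For hydrogen this happens at $\epsilon_0=\omega_0^{7/6}/\sqrt{6.6n_0}$.

Benenti, Casati and Shepelyansky [4] observed that internal chaos raises $\rho$ from $n_0^3$ to $n_0^4$. For alkali atoms in a parallel static field they obtained the border

$$\epsilon_q=\frac1{n_0}\sqrt{\frac{D_0\,\omega_0}{6.6\,D}},\qquad D_0=\frac{\epsilon^2n_0}{2}.\tag{2}$$

The ratio $D/D_0$ was taken from simulations and treated as independent of $n_0$, which places the border a factor $\sqrt{n_0}$ below that of hydrogen. The variation of $\ell$ with energy was not included. A further factor $\sqrt{n_0}$ was suggested for nonparallel fields.

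Later work concentrated on zero static field. Krug and Buchleitner computed alkali thresholds *ab initio* [5]. Perotti derived estimates for $\omega_0<1$ that again scale as $1/n_0$ [6]. Jonckheere, Grémaud and Delande showed that the core acts on the spectrum as a small scatterer in an otherwise regular system [7].

Here we use the smallness of the core to calculate the transport. For parallel fields, $m=0$ and $1/n_0\ll\omega_0\ll1$, we find

$$D=\frac{9\Sigma}{2\pi}\,\epsilon^2,\qquad \ell=9\Sigma\Big(\frac{\epsilon_0n_0}{\omega_0}\Big)^2,\qquad \epsilon_q=\sqrt{\frac{\omega_0}{54\,\Sigma\,n_0}},\tag{3}$$

where the quantum defects $\delta_l$ enter only through

$$\Sigma=\sum_{l\ge0}\frac{(l+1)^2}{(2l+1)(2l+3)}\,\sin^2\pi(\delta_l-\delta_{l+1}).\tag{4}$$

In Section II the atom is reduced to a photonic chain, and other frequencies and field orientations are included. This step is a leading-order quasiclassical derivation together with a random-phase hypothesis. Section III is rigorous for the resulting chain. In particular, the estimate (1) becomes a proved upper bound, with its coefficient. The known theorems for Hermitian band and block matrices [8] do not cover this chain.

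## II. Alkali atoms in static electric and microwave fields

The Hamiltonian is

$$H=\frac{p^2}2-\frac1r+V_c(r)+\epsilon_sz+\epsilon\,\mathbf e\cdot\mathbf r\cos\omega t,\tag{5}$$

where $V_c$ is the short-range core potential and $\mathbf e$ is a real unit vector. At energy $-1/2n^2$ we put $\nu=\omega n^3$. We take $\nu$ bounded and away from the Kepler resonances $\nu=1,2,\dots$, and assume

$$1/n\ll\epsilon_sn^4\ll\min(\nu,1),\qquad \epsilon n^4\ll\min(\nu,1).\tag{6}$$

Thus the number $3\epsilon_sn^5$ of overlapping shells is large, and the Stark frequency $\omega_s=3\epsilon_sn$ is small compared with $\omega$. Narrow resonances of high order are neglected.

Outside the core the undriven motion is integrable. The microwave is removed there, to first order, by the substitution $\psi=e^{-iF}\chi$. Here $F$ is the oscillating solution of $dF/dt=\epsilon\,\mathbf e\cdot\mathbf r\cos\omega t$ along the Stark trajectories. Similar dressings are used in laser-assisted scattering and in closed-orbit theory [9].

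Only the value of $F$ at the core is needed. A trajectory that reaches the nucleus at time $t$ retraces itself, so $\mathbf e\cdot\mathbf r(t+\tau)=\sum_\Omega c_\Omega\cos\Omega\tau$. Integration gives

$$F=\epsilon\sin\omega t\sum_\Omega \frac{\omega\,c_\Omega}{\omega^2-\Omega^2}.$$

The frequencies $\Omega$ form clusters of width $O(\omega_s)$ around the Kepler harmonics, and by (6) the splitting can be ignored in the denominators. The total amplitude of each cluster is that of the radial Kepler orbit,

$$\mathbf e\cdot\mathbf r=x\,n^2\Big[\frac32-2\sum_{q\ge1}\frac{J_q'(q)}q\cos\frac{q\tau}{n^3}\Big],$$

where $x$ is the cosine of the angle between the orbit and $\mathbf e$. Hence

$$F=kx\sin\omega t,\qquad k=\frac{\epsilon n^2}{\omega}R(\nu),\qquad R(\nu)=\frac32+2\nu^2\sum_{q\ge1}\frac{J_q'(q)}{q(q^2-\nu^2)}.\tag{7}$$

Near the nucleus the external fields are negligible, and the core multiplies the $l$-th partial wave by $e^{2\pi i\delta_l}$. In the basis of the $M$ parabolic channels this is a symmetric unitary matrix $S$ [10]. In the same basis $x$ is a real symmetric matrix $\hat x$ with $\|\hat x\|\le1$. For parallel fields and $m=0$, $M\approx n$ and $\hat x$ is diagonal. The value of $M$ will drop out, so we keep it constant along the chain.

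We expand in harmonics $e^{-iN\omega t}$, where $N$ counts absorbed photons. Multiplication by $-ik\sin\omega t$ becomes the real antisymmetric matrix with $A_{N+1,N}=-A_{N,N+1}=k_N/2$, where $k_N$ is the local value of (7). The dressed waves $\chi$ are therefore scattered by

$$W=K^TSK,\qquad K=\exp(\hat x\otimes A).\tag{8}$$

This matrix is symmetric and unitary. For constant $k$, in the eigenbasis of $\hat x$,

$$W_{Nj,N'j'}=S_{jj'}\,J_{N-N'}\big(k(x_{j'}-x_j)\big).\tag{9}$$

A wave leaving the core in the parabolic channel $a=(N,j)$ returns in the same channel, with a hydrogenic phase $e^{i\alpha_a}$. *We take these phases to be independent and uniformly distributed.* For large $M$ this corresponds to Poisson statistics of the hydrogenic quasienergies, as expected for regular motion [11]. It is our only statistical hypothesis.

When the levels are evenly populated, each channel carries the flux $1/2\pi\rho$ per electron. The jumps in (9) have zero mean, and $\sum_qq^2J_q^2(u)=u^2/2$. The combination (1) is therefore

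$$\ell=\sum_{j,j',q}q^2|W_{0j,qj'}|^2=4\Sigma k^2,\qquad \Sigma=\tfrac18\big\|[S,\hat x]\big\|_{HS}^2 .\tag{10}$$

The Hilbert–Schmidt norm can be evaluated in the spherical basis, where

$$\langle l+1,m|\hat x|l,m\rangle^2=\frac{(l+1)^2-m^2}{(2l+1)(2l+3)}.$$

For $m=0$ this gives (4). With the defects quoted in [4], $\Sigma=0.28$ for Li, $0.40$ for Na and $0.71$ for Rb. Using $\rho=n^4$,

$$\frac{D}{D_0}=\frac{4\Sigma R^2(\omega_0)}{\pi n_0}.\tag{11}$$

Since $R\to3/2$ at low frequency, $D$ has a plateau, as observed in [4]. Its scaled height, however, decreases as $1/n_0$. Only a few partial waves are scattered, so collisions occur at a rate of order $1/\rho$. This is smaller than the rate $\omega_s$ assumed in [4] by the number of overlapping shells. The density of states then cancels in (1).

To describe ionization we use the analogy with a conductor [12]. The channels with $N\le0$ and $N\ge L$ are left open as leads, and the others are closed by their phases. Let $g$ be the total transmission between the leads. If the levels below the initial energy have unit occupation, the flux through the chain is $\omega g/2\pi$, averaged over quasienergy. Put

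$$\ell_N=4\Sigma k_N^2,\qquad s=\sum_{N=0}^{L-1}\frac1{\ell_N},\qquad \ell_*=\min_{0\le N<L}\ell_N>0 .$$

The following two statements are proved in Section III.

**(A) Localization.** *For any $M$, $S$, $\hat x$ as above, any bounded sequence $k_N$ and any $\lambda>0$,*

$$\big\langle\ln(1+g\sinh^2Y)\big\rangle\le\frac{\lambda^2s}2\,e^{2\lambda/\sqrt{\Sigma\ell_*}},\qquad Y=\sum_{N=0}^{L-1}\operatorname{arsinh}\frac{\lambda}{\ell_N}.\tag{12}$$

*This remains true if any set of links $N$ is omitted from $s$, $Y$ and $\ell_*$.*

The limit $\lambda\to0$ gives $\langle g\rangle\le1/2s$. For $\Sigma\ell_*\to\infty$ and $\ell_*\to\infty$ we have $Y=\lambda s(1-o(1))$, and the choice $\lambda=2$ gives, for $s\ge1$,

$$\langle\ln g\rangle\le-2s\,(1-o(1))+\tfrac32 .\tag{13}$$

In a uniform chain this is the law $\exp(-2L/\ell)$, as an upper bound. Individual realizations are controlled too. Take $\lambda=2u$ with $0<u<1$, and use $1+g\sinh^2Y\ge\min(g,1)e^{2Y}/4$. Markov's inequality then gives $\min(g,1)\le4e^{-2us}$ with probability at least $1-u-o(1)$.

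**(B) Diffusion.** *Fix $M$, a diagonal $\hat x$ with distinct entries, and $S$ with all $|S_{jj}|<1$. Let $k_N=k\to\infty$ and $k\ll L\le k^{2-\kappa}$, with any fixed $\kappa>0$. Then*

$$2Lg/\ell\to1\quad\text{in probability}.\tag{14}$$

For these chains, (A) and (B) place the transition at $L=\ell^{1+o(1)}$.

The nonuniform version of the criterion $\ell=N_I$ is thus $s=1$. Let $\omega_0\le\nu\le\nu_1$ be an interval in which (7) applies. With $dN=dn/\omega n^3$ we obtain

$$s=\Big(\frac{\epsilon_q}{\epsilon_0}\Big)^2,\qquad \epsilon_q^2=\frac{\omega_0^3}{12\,\Sigma\,n_0}\int_{\omega_0}^{\nu_1}\frac{d\nu}{\nu^3R^2(\nu)}.\tag{15}$$

Below $\epsilon_q$ the flux is suppressed, in the sense of (13), at least as $\exp[-2(\epsilon_q/\epsilon_0)^2]$. Links near resonances or near the saddle point can simply be omitted from this bound.

For $\omega_0\ll\nu_1<1$ the lower limit dominates, the integral equals $2/9\omega_0^2$, and (3) follows. At this field $\epsilon_0/\omega_0\sim(\omega_0n_0)^{-1/2}\ll1$, consistently with (6). The border joins Gallagher's threshold $1/3n_0$ [13] at $\omega_0n_0=6\Sigma$, which is the edge of the adiabatic regime. For $\omega_0>1$, any interval avoiding the poles and zeros of $R$ again gives a lower bound on the border proportional to $n_0^{-1/2}$.

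For nonparallel fields $m$ is not conserved, and only reflection in the plane of the fields survives. The norm in (10) does not depend on the basis, so we quantize along $\mathbf e$. The even sector has the larger value. Summing over $m=0,\dots,l$ gives

$$\Sigma=\sum_l\frac{(l+1)(l+2)(4l+3)}{6(2l+1)(2l+3)}\sin^2\pi(\delta_l-\delta_{l+1}),\tag{16}$$

which is $0.44$ for Na and $1.14$ for Rb. Tilting the fields lowers the bound (15) by about 20% for Rb, and not by $\sqrt{n_0}$.

The data in [4] lie outside the regime (6) and do not test the new scaling. For Rb at $n_0=60$, Eq. (11) gives $D/D_0=0.034$ on the plateau. The simulations gave about $0.02$ classically and $0.0047$ quantum mechanically, with no visible dependence on $n_0\le80$.

In those simulations fewer than five shells overlap, a number comparable with that of the scattered waves. The quantum simulations also shifted the levels while keeping hydrogenic dipole elements, which is not a scattering confined to the core. These are plausible reasons for the differences, but we have not verified them.

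At such moderate $n_0$ the border (3) is numerically lower than (2), although it decreases more slowly. For the Na experiment [14] at $n_0=28$, $\omega_0=0.027$, it gives $0.007$ against a measured $0.002$, whereas (2) is about twenty times too high [4]. Since $\omega_0n_0=0.76$ there, this comparison is only indicative.

## III. The photonic chain with random phases

Both proofs close the internal channels one at a time. Let $U$ be the scattering matrix among the channels still open, so that initially $U=W$. Closing channel $a$ with the phase $\zeta=e^{i\alpha_a}$ gives

$$U'_{bc}=U_{bc}+w\,U_{ba}U_{ac},\qquad w=\frac{\zeta}{1-\zeta U_{aa}}\qquad(b,c\ne a).\tag{17}$$

The matrix $U'$ is again symmetric and unitary. A channel with $|U_{aa}|=1$ is decoupled and can be dropped.

**Proof of (A).** It suffices to treat a finite range of $N$. Infinite leads follow by truncating $A$ and applying Fatou's lemma. Assign a real number $y_b$ to each channel and define

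$$\Delta(U)=\big|\det[\,U_{bc}\cosh(y_b-y_c)\,]\big| .$$

This deformation is in the spirit of McBryan and Spencer [15], and at the end it becomes Nazarov's generating function [16]. We claim that the average over $\zeta$ satisfies

$$\langle\ln\Delta(U')\rangle\le\ln\Delta(U).\tag{18}$$

Only differences of $y$ matter, so let $y_a=0$. Regard $y$ as a diagonal matrix and introduce the real-linear map

$$\Lambda\psi=\cosh y\;\psi+\sinh y\;(U\psi)^* .$$

It is invertible because $\|\tanh y\|<1$. Block elimination, together with $U^*=U^{-1}$, gives

$$\det\Lambda=\det\begin{pmatrix}\cosh y&\sinh y\,U^*\\ \sinh y\,U&\cosh y\end{pmatrix}=\frac{\det(\cosh y\,U\cosh y-\sinh y\,U\sinh y)}{\det U}.\tag{19}$$

Thus $|\det\Lambda|=\Delta(U)$. Expanding the squares and using $\|U\psi\|=\|\psi\|$, we also find

$$\|\Lambda\psi\|=\|\cosh y\;U\psi+\sinh y\;\psi^*\|\ge|(U\psi)_a| .$$

Let $e_a$ be the unit vector of channel $a$. The real-linear map $u\mapsto(U\Lambda^{-1}(ue_a))_a$ of the complex plane is then a contraction. It has the form $\beta u+\gamma u^*$ with $|\beta|+|\gamma|\le1$.

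Now compute the determinant of $\psi\mapsto\Lambda\psi-\zeta(U\psi)_ae_a$ in two ways. Its $a$-th component is $\psi_a-\zeta(U\psi)_a$, so eliminating $\psi_a$ reproduces (17). Alternatively we can factor out $\Lambda$, which leaves a real $2\times2$ determinant. Equating the results,

$$|1-\zeta U_{aa}|^2\,\Delta(U')=\big(|1-\zeta\beta|^2-|\gamma|^2\big)\,\Delta(U).$$

Drop $|\gamma|^2$ and take logarithms. Since $\langle\ln|1-\zeta u|\rangle=0$ for $|u|\le1$, we obtain (18).

Choose $y=0$ on the left lead and $y=Y$ on the right lead. When all internal channels are closed, (19) gives

$$\Delta=\det(\cosh^2Y-\sinh^2Y\,r^\dagger r)=\prod_i(1+T_i\sinh^2Y)\ge1+g\sinh^2Y,$$

where $r$ is the reflection matrix on the right and $T_i$ are the transmission eigenvalues. We iterate (18) and bound $\Delta(W)$ by Hadamard's inequality:

$$\langle\ln(1+g\sinh^2Y)\rangle\le\frac12\sum_{b,c}|W_{bc}|^2\sinh^2(y_b-y_c)=\frac18\big\|e^yWe^{-y}-e^{-y}We^y\big\|_{HS}^2 .\tag{20}$$

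Let $y$ depend only on $N$, with $\sinh(y_{N+1}-y_N)=\lambda/\ell_N$ on the retained links and zero elsewhere. The last norm can be evaluated in the eigenbasis of $\hat x$. There the blocks of $W$ are $S_{jj'}e^{tA}$, with $t=x_{j'}-x_j$ and $|t|\le2$.

Write $e^{\pm y}Ae^{\mp y}=A_c\pm A_s$, with $A_c$ antisymmetric and $A_s$ symmetric. The nonzero entries of $A_s$ are $\lambda k_N/2\ell_N$, so

$$\|A_s\|_{HS}^2=\frac{\lambda^2s}{8\Sigma},\qquad\|A_s\|\le h\equiv\frac{\lambda}{2\sqrt{\Sigma\ell_*}} .$$

Duhamel's formula gives

$$\|e^{t(A_c+A_s)}-e^{t(A_c-A_s)}\|_{HS}\le2|t|\,e^{2h}\|A_s\|_{HS}.$$

Finally $\sum_{jj'}|S_{jj'}|^2t^2=8\Sigma$. The right side of (20) is therefore at most $\frac12\lambda^2s\,e^{4h}$, which proves (12). ∎

**Proof of (B).** On average, (17) turns out to be the star–mesh transformation of a resistor network. We control its fluctuations by the random-order martingale method that Kyng and Sachdeva introduced for Gaussian elimination [17]. Below, $C$ denotes constants depending only on $S$, $\hat x$ and $\kappa$.

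Let $V$ be a real function on the channels, equal to zero on the left lead and to a constant $V_R$ on the right lead. The right lead counts as one node. Put

$$P_{bc}=|U_{bc}|^2,\qquad d_b=1-P_{bb},\qquad \mathcal E_U(V)=\tfrac12\sum_{b,c}P_{bc}(V_b-V_c)^2 .$$

At the end of the process $\mathcal E_U=gV_R^2$. The initial values $d_b^0=1-|S_{jj}|^2$ are bounded away from zero.

*The classical conductance.* Let $G$ be the minimum of $\mathcal E_W$ at $V_R=1$. The weights $p_q=\sum_{jj'}|W_{0j,qj'}|^2$ satisfy $\sum_{q>0}q^2p_q=\ell/2$ and $\sum_{q>0}q^3p_q=O(k^3)$. On the bonds not contained in a single lead, the function $N$ has energy at most

$$B=\sum_{q>0}(L+q)q^2p_q=\tfrac12\ell\,(L+O(k)).$$

A linear ramp gives $G\le B/L^2$. Since the jumps are symmetric, the bilinear form $\mathcal E_W(V,N)$ does not depend on the interior values of $V$, and a unit step shows that it equals $\ell/2$. The Schwarz inequality gives $G\ge\ell^2/4B$. Hence

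$$G=\frac{\ell}{2L}\,\big(1+O(k/L)\big).\tag{21}$$

*The classical resistances.* Let $Q$ be the inverse of the matrix of $\mathcal E_W$. We show that

$$0\le Q_{bc}-\delta_{bc}/d_b^0\le\eta,\qquad \eta=Ck^{-\min(\kappa,2/3)},\tag{22}$$

where the term $\delta_{bc}/d_b^0$ is absent for the right lead.

The bound $|J_q(u)|\le|u|^{-1/3}$, valid for all integer $q$ [18], gives $|W_{bc}|^2\le Ck^{-2/3}$ for $b\ne c$. Suppose first that $V_R=0$, and take the Fourier transform in $N$. We have $\sum_qJ_q^2(u)e^{iq\varphi}=J_0(2u\sin\frac\varphi2)$ and $1-|J_0(u)|\ge\min(u^2,1)/C$. By diagonal dominance, the symbol of $\mathcal E_W$ is at least $\min(k^2\varphi^2,1)/C$.

Since $V$ is supported on fewer than $L$ sites, at most a fraction $1/\pi$ of its squared norm lies in $|\varphi|<1/L$. Therefore

$$C\,\mathcal E_W(V)\ge\int_{-\pi}^{\pi}\min\big(k^2(\varphi^2+L^{-2}),1\big)\,|\hat V(\varphi)|^2d\varphi .$$

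Each off-diagonal row of $|W_{bc}|^2$ has sum at most $1$ and squared norm at most $Ck^{-2/3}$. The Schwarz inequality gives

$$\Big(\sum_{c\ne b}|W_{bc}|^2V_c\Big)^2\le C\big(k^{-2/3}+L/k^2\big)\,\mathcal E_W(V).\tag{23}$$

Write the interior block of $\mathcal E_W$ as $d^0-P^0$, with $P^0$ off-diagonal. Its inverse obeys

$$Q^0=(d^0)^{-1}+(d^0)^{-1}\big(P^0+P^0Q^0P^0\big)(d^0)^{-1}.$$

Equation (23) bounds the diagonal entries of the positive matrix $P^0Q^0P^0$, and hence all its entries. Finally $Q=Q^0+V_*V_*^T/G$, where the minimizer $V_*$ lies between $0$ and $1$. This proves (22).

*One closure.* From (17), $\langle w\rangle=0$, $|w|\le2/d_a$ and $d_a|w|^2=1+2\,\mathrm{Re}(wU_{aa})$. Hence

$$P'_{bc}=P_{bc}+\frac{P_{ba}P_{ac}}{d_a}+2\,\mathrm{Re}\;w\Big[U^*_{bc}U_{ba}U_{ac}+U_{aa}\frac{P_{ba}P_{ac}}{d_a}\Big].$$

Let $\bar V_a=\sum_{b\ne a}P_{ab}V_b/d_a$. Put $f_b=V_b-\bar V_a$ for $b\ne a$ and $f_a=0$, and define $v_b=U_{ba}f_b$ and $\sigma_a(V)=\|v\|^2$.

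We sum the bracket with the weight $(f_b-f_c)^2$ over $b,c\neq a$. Its second term gives $2U_{aa}\sigma_a$. By unitarity, its first term summed over all $b,c$ gives $-2v^TU^*v$. The terms with $b=a$ or $c=a$, which must be removed, amount to $2U_{aa}\sigma_a$. Thus

$$\mathcal E_{U'}=\mathcal E_U-d_a(V_a-\bar V_a)^2+\xi,\qquad \xi=-2\,\mathrm{Re}(w\,v^TU^*v),\tag{24}$$

with $\langle\xi\rangle=0$ and $|\xi|\le4\sigma_a/d_a$.

Close the channels in a uniformly random order. Let $\mathcal F$ be $\mathcal E_U$ plus all the squares subtracted so far in (24). Then $\mathcal F-\mathcal E_W=\sum\xi$ is a martingale of quadratic forms. Minimizing $\mathcal F$ over the closed channels gives $\mathcal E_U$, because the squares can be set to zero in reverse order.

Put $\mu=\eta^{1/2}$ and $\vartheta=\eta^{1/8}$. We stop the process as soon as one of the conditions

$$|\mathcal F-\mathcal E_W|\le\vartheta\,\mathcal E_W,\qquad P_{bc}\le\mu\quad(b\ne c\text{ internal and open})\tag{25}$$

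fails. If neither ever fails, then $|g-G|\le\vartheta G$, and (14) follows from (21).

Before stopping, compare $U$ with the classical network obtained by minimizing $\mathcal E_W$ over the closed channels. Call its bond conductances $\tilde P_{bc}$ and its internal degrees $\tilde d_b\le1$. Its inverse matrix is a restriction of $Q$. The Neumann series has nonnegative terms, so $\tilde P_{bc}\le Q_{bc}\le\eta$ and $1/\tilde d_b\le Q_{bb}\le C$ for internal channels.

By (25), the two energy forms agree to relative accuracy $\vartheta$. Hence $d_b\ge1/C$ and $|w|\le C$. Moreover, the off-diagonal internal matrix $E=P-\tilde P$ has $\|E\|_{2\to2}\le3\vartheta$ and absolute row sums at most $2$. Riesz–Thorin interpolation gives, for $p\ge2$,

$$\|E\|_{p\to p}\le C\vartheta^{2/p}.\tag{26}$$

*The first condition.* By (22) and (25),

$$\sigma_a(V)\le\sum_{b\ne a}P_{ab}V_b^2\le(C\mu+\eta)\,\mathcal E_W(V).$$

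Also $\sum_a\sigma_a\le2\mathcal E_U\le4\mathcal E_W$. In coordinates where $\mathcal E_W$ is the identity, $\xi=\sigma_a^{1/2}Z\sigma_a^{1/2}$ with $\|Z\|\le C$. So $\|\xi\|\le C\mu$ and $\xi^2\le C\mu\,\sigma_a$.

When $i$ internal channels remain, averaging over $a$ gives $\langle\xi^2\rangle\le C\mu/i$. There are at most $Mk^2$ channels, so these conditional variances sum to at most $C\mu\ln k$.

The matrix Freedman inequality [19] applies to a symmetric matrix martingale of dimension $d$, starting at zero, with increments bounded by $b$ and total conditional variance bounded by $v$. Its norm ever exceeds $\vartheta$ with probability at most $2d\exp[-\vartheta^2/(2v+2b\vartheta/3)]$. Here this is at most $Ck^2\exp(-\eta^{-1/4}/C\ln k)$, which tends to zero.

*The second condition.* Fix an integer $p$ with $p\min(\kappa,2/3)>8$. Let $I=\sum_{b\ne c}P_{bc}^p$, summed over the open internal channels. Taylor expansion of (17), with $\langle w\rangle=0$ and $|w|\le C$, gives

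$$\langle I'\rangle\le I+\frac Ci\sum_{a,b,c\ \text{distinct}}\big(P_{bc}^{p-1}P_{ba}P_{ac}+P_{ba}^pP_{ac}^p\big).$$

The last terms sum to at most $\mu^{p-1}I$. In the first terms write $P_{ac}=E_{ac}+\tilde P_{ac}$. By Hölder's inequality and (26), $E$ contributes at most $C\vartheta^{2/p}I$. Separating the entries above and below $\eta\ln k$, we see that $\tilde P$ contributes at most

$$\eta\sum_{b\ne c}P_{bc}^{p-1}\le\frac I{\ln k}+Ck^4\eta^p\ln^{p-1}k .$$

For large $k$, therefore,

$$\langle I'\rangle\le\Big(1+\frac C{i\ln k}\Big)I+\frac Ci\,k^4\eta^p\ln^{p-1}k .$$

Initially $I\le Ck^4\eta^p$, and $\sum1/i\le C\ln k$. Hence $\langle I\rangle\le Ck^4\eta^p\ln^pk$ at the stopping time. Failure of the second condition requires $I>\mu^p$. This has probability at most $Ck^4\eta^{p/2}\ln^pk$, which tends to zero. ∎

## IV. Conclusions

We have expressed the microwave excitation of an alkali Rydberg atom in a static field through one combination $\Sigma$ of its quantum defects and one function $R$ of the scaled frequency. This removes the numerical input of the earlier theory and includes the growth of the localization length with energy.

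The core mixes the states of the energy shell, but it does so through a fixed number of partial waves. The localization length therefore gains nothing from the larger density of states. At high levels the field needed for ionization is at least of order $n_0^{-1/2}$, in parallel and in tilted fields. The argument does not apply to hydrogen in a magnetic field, where chaos is generated along the whole orbit.

Three limitations remain. The random-phase hypothesis is not derived from the Hamiltonian (5). The exact coefficient in the decay of $\ln g$ is only bounded. Localization is proved for every $M$ and every profile $k_N$, but diffusion is proved only for uniform chains with fixed $M$. For $M\approx n_0$, the onset of ionization near (15) therefore still rests on the usual criterion [2,3].

The new scaling can be tested by measuring thresholds at fixed $\omega$ and $\epsilon_s$, with many overlapping shells. Equation (3) gives the unscaled field $\omega^{1/2}/(\sqrt{54\Sigma}\,n_0^3)$ and a ratio of about $1.6$ between Li and Rb.
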